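# Common belief of rationality and iterated elimination: a proof by descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apt and Zvesper proved that, in an arbitrary strategic game with monotonic notions of optimality, true common belief of rationality confines the players to strategies that survive transfinite iterated elimination, and that some model attains this bound. We prove the inclusion by one short induction, directly from the definitions. The proof uses no fixpoint theorem, no characterization of common belief and no transfinite levels of belief. The attainment statement was printed without hypotheses and is false in that generality. We prove its correct form and determine how far it extends without monotonicity.

## 1. The theorem

We use the definitions of Apt and Zvesper [1].

**Elimination.** There are $n\ge2$ players with arbitrary nonempty strategy sets $H_1,\dots,H_n$. A *restriction* is a tuple $X=(X_1,\dots,X_n)$ with $X_i\subseteq H_i$. Restrictions are ordered componentwise, and the largest is $H=(H_1,\dots,H_n)$.

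Player $i$ has a property $\phi_i(s,X)$, read "$s\in H_i$ is optimal in $X$". Payoffs enter only through these properties. The property is *monotonic* if $\phi_i(s,X)$ and $X\subseteq Y$ imply $\phi_i(s,Y)$. Put
$$T(X)_i=\{s\in X_i:\phi_i(s,X)\},$$
$$T^0=H,\qquad T^{\alpha+1}=T(T^\alpha),\qquad T^\lambda=\bigcap_{\alpha<\lambda}T^\alpha\quad(\lambda\text{ a limit ordinal}).$$
This sequence decreases, so it is eventually constant. The *outcome* $T^\infty$ is its first term satisfying $T(T^\alpha)=T^\alpha$.

**Models.** A *model* consists of a nonempty set $\Omega$ of states and, for each player, maps $\sigma_i:\Omega\to H_i$ and $P_i:\Omega\to2^\Omega$. At $\omega$, player $i$ plays $\sigma_i(\omega)$ and considers the states in $P_i(\omega)$ possible.

- In a *belief model*, each $P_i(\omega)$ is nonempty, and $\omega'\in P_i(\omega)$ implies $P_i(\omega')=P_i(\omega)$.
- A *knowledge model* is a belief model in which always $\omega\in P_i(\omega)$. Thus $P_i(\omega)$ is the cell of $\omega$ in a partition of $\Omega$.
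- A model is *standard* if $\Omega=\prod_iH_i$ and $\sigma_i(\omega)=\omega_i$.

For $E\subseteq\Omega$ put
$$G_E=(\sigma_1(E),\dots,\sigma_n(E)),\qquad \square E=\{\omega:P_i(\omega)\subseteq E\text{ for all }i\}.$$
The events *rationality* and *true common belief of rationality* are
$$R=\{\omega:\phi_i(\sigma_i(\omega),G_{P_i(\omega)})\text{ for all }i\},\qquad C=\bigcap_{k=0}^{\infty}\square^kR,$$
where $\square^0R=R$. In the notation of [1], $C=\mathbf{RAT}\cap B^*\mathbf{RAT}$. In a knowledge model, *common knowledge of rationality* is $K^*R=\bigcap_{k\ge1}\square^kR$.

**Theorem 1** ([1, Theorem 1], with part (iii) corrected).

(i) If all $\phi_i$ are monotonic, then $G_C\subseteq T^\infty$ in every belief model.

(ii) If all $\phi_i$ are monotonic, then $G_{K^*R}\subseteq T^\infty$ in every knowledge model.

(iii) Let $F=\prod_iT_i^\infty$. For arbitrary $\phi_i$ there is a standard knowledge model, hence a standard belief model, in which $F\subseteq C$. If all $\phi_i$ are monotonic, then $C=F$ in this model, and so $G_C=T^\infty$ provided that
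$$\text{the components of }T^\infty\text{ are all nonempty or all empty.}\tag{N}$$

Parts (i) and (ii) are exactly as in [1]. Part (iii) of [1] asserts $G_C=T^\infty$ for some standard belief model, with no hypotheses. Its proof, however, uses both monotonicity and (N). Section 5 shows that the assertion is false if either is simply omitted.

## 2. Previous proofs, and what is new

The link between common knowledge of rationality and iterated elimination was formalized by Brandenburger and Dekel [6] and Tan and Werlang [7]. Lipman [8] showed that transfinitely many rounds can be needed. Van Benthem [9] pointed out the role of monotonicity. I know of three approaches to the general statement (i).

1. **Evident events** [1, 2, 3]. The Monderer–Samet characterization of common belief [10] supplies an event $E$ containing the given state, with $E\subseteq\square E\cap\square R$. One shows $G_{E\cap R}\subseteq T(G_{E\cap R})$ and applies Tarski's theorem [11], in the form that identifies $T^\infty$ with the greatest post-fixpoint of $T$.

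2. **Fixpoint logic** [1, Section 6], [4]. This is the shortest derivation I know. One unfolds common belief as a greatest fixpoint to get $C\subseteq\square C$, and then applies a fixpoint induction rule. The soundness of that rule rests on Tarski's theorem. Two further lemmas translate the fixpoint formulas into common belief and iterated elimination.

3. **Matching rounds with levels of belief.** The classical induction shows that each further level of mutual belief in rationality justifies one more round. Zvesper [5, Chapter 1] extends it to transfinite rounds by using transfinite levels of mutual belief.

**What is new.** The first contribution is the proof of (i) below. It is a contrapositive relative of the classical induction, with one change: it does not match the round with the level of belief. It asks only that mutual belief in rationality fail at *some finite level, which may depend on the state*. This assertion passes through all ordinals with no special treatment of limits, and it is already the desired conclusion. The underlying picture, in which common knowledge is refuted by a finite chain of states, is Aumann's [12].

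The second contribution is the correction of (iii), with its exact range of validity for non-monotonic properties (Theorem 2 and Corollary 3). The model used for Theorem 1(iii) is that of [1].

## 3. Proof of Theorem 1

Say that $s\in H_i$ is *deleted in round $\alpha$* if $s\in T_i^\alpha\setminus T_i^{\alpha+1}$. A strategy missing from $T^\alpha$ was deleted in a round before $\alpha$, because the first stage from which it is missing is neither $0$ nor a limit.

**(i)** It suffices to prove the following, by induction on $\alpha$.

> *If a strategy deleted in round $\alpha$ is played at a state $\omega$, then $\omega\notin\square^kR$ for some finite $k$.*

Let the strategy be $\sigma_i(\omega)$. If $\omega\notin R$, take $k=0$. Otherwise $\sigma_i(\omega)$ is optimal in $G_{P_i(\omega)}$ but not in $T^\alpha$, so $G_{P_i(\omega)}\not\subseteq T^\alpha$ by monotonicity. That is, a strategy deleted before round $\alpha$ is played at some $\omega'\in P_i(\omega)$. By induction $\omega'\notin\square^kR$ for some $k$, and hence $\omega\notin\square^{k+1}R$.

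**(ii)** In a knowledge model $\square R\subseteq R$, so $K^*R=C$. Apply (i).

**(iii)** In the standard model let $P_i(\omega)=F$ for $\omega\in F$, and $P_i(\omega)=\Omega\setminus F$ otherwise. If $\omega\in F$, then $G_{P_i(\omega)}=T^\infty$, and $\omega_i$ is optimal there because $T(T^\infty)=T^\infty$. So $F\subseteq R$. Since $\square F=F$, we get $F=\square^kF\subseteq\square^kR$ for every $k$, that is, $F\subseteq C$. Under monotonicity, (i) gives $C\subseteq F$. Under (N), $G_F=T^\infty$. ∎

This is the whole proof. Nothing in the remaining sections is needed for it.

## 4. Comparison and consequences

### Why the proof is simpler

The earlier proofs are not long, so the fair comparison is with their leanest form. Strip the formal language from approach 2 and replace each citation by the part of it that is used. Four statements remain to be proved:

1. $C\subseteq\square C$.
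2. Consequently $G_C\subseteq T(G_C)$.
3. The operator $T$ is monotonic.
4. If $X\subseteq T(X)$, then $X\subseteq T^\alpha$ for every $\alpha$. This takes a transfinite induction.

Our proof of (i) is a single induction, of about the size of the proof of statement 4, and it uses none of these four statements. It constructs no auxiliary event or post-fixpoint, and the assertion proved by induction is just the contrapositive of the theorem. Compared with approach 3, it needs neither transfinite levels of belief nor the fact that common belief implies all of them.

Some appeal to the well-ordering of the rounds is unavoidable. Take two players with $H_i=\mathbb N$, and call $s$ optimal in $X$ when $s+1$ belongs to the opponent's component of $X$. This property is monotonic. The standard model with $P_i\equiv\Omega$ has $C=\Omega$. Yet if rounds could be indexed by $\dots,-2,-1,0$, we could delete each $s$ for both players in round $-s$. Every deletion would be justified, and nothing would survive.

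### What else the same lines prove

**Arbitrary possibility correspondences.** The proof of (i) uses no property of the maps $P_i$. That none is needed was already observed in [1].

**Finitely many levels of belief.** Each step of the induction raises $k$ by one and passes to a later round. So for finite $\alpha$ it produces $k\le\alpha$. This gives the classical bound
$$G_{R\cap\square R\cap\dots\cap\square^mR}\subseteq T^{m+1}\qquad(m=0,1,2,\dots).$$

**Other elimination procedures.** The proof of (i) never uses that *all* non-optimal strategies are deleted in a round. It applies word for word to any decreasing sequence $(X^\alpha)$ that starts at $H$, takes intersections at limits, and deletes in round $\alpha$ only strategies that are not optimal in $X^\alpha$.

For example, let $\phi_i(s,X)$ say that $s$ is a best response in $H_i$ to some belief on $\prod_{j\ne i}X_j$. A belief is a joint pure strategy of the opponents or, in a finite game, a joint mixed strategy. This property is monotonic, since enlarging $X$ enlarges the set of beliefs.

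Suppose $s$ is strictly dominated on $X$ by a pure strategy or, in a finite game, by a mixed one. Against each such belief, $s$ earns less than the dominating strategy, and hence less than some pure strategy. So $s$ is not optimal in $X$. The proof therefore applies directly to the customary iterated elimination of strictly dominated strategies. This yields Theorems 3 and 4 of [1] without the operator comparison lemma [1, Lemma 1] or the duality lemma of Pearce [13], which are used there.

## 5. The exact scope of part (iii)

### Condition (N) is necessary

The components of any $G_E$ are all empty if $E=\emptyset$, and all nonempty otherwise. So $G_C=T^\infty$ is impossible when (N) fails. For monotonic properties, Theorem 1(iii) thus gives the printed equality in every case in which it is true.

Condition (N) can fail for monotonic properties. With two players, let $\phi_1$ be always false and $\phi_2$ always true. Then $T^\infty=(\emptyset,H_2)$, while $R=\emptyset$ in every model. This example also shows that the inclusion $T^\infty\subseteq G_{K^*R}$, which replaces the equality in the later paper [3], needs (N).

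Condition (N) holds automatically if no strategy is optimal when some opponent has no strategies left. This is the case for the best response and global strict dominance properties of [1].

### Dropping monotonicity

From now on $\Omega=\prod_iH_i$ and $\sigma_i(\omega)=\omega_i$. If $T^\infty=H$, the inclusion $F\subseteq C$ of Theorem 1(iii) already gives equality. The next result covers all other outcomes.

**Theorem 2.** For a restriction $X\ne H$, the following are equivalent.

(a) For all properties $\phi_1,\dots,\phi_n$ with $T^\infty=X$, monotonic or not, some standard belief model has $G_C=X$.

(b) Some $E\subseteq\Omega$ satisfies $G_E=X$ and $G_{\Omega\setminus E}=H$.

When these hold, the model in (a) can be taken to be a knowledge model.

*Proof.* (b)⇒(a). Let $P_i(\omega)=E$ for $\omega\in E$, and $P_i(\omega)=\Omega\setminus E$ otherwise. Since $G_E=X=T(X)$, we have $E\subseteq R$. Since $\square E=E$, it follows that $E\subseteq C$.

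Because $T^\infty\ne H$, some strategy $s$ of some player $i$ is not optimal in $H$. As $G_{\Omega\setminus E}=H$, player $i$ plays $s$ at some $\omega^*\notin E$, and $G_{P_i(\omega^*)}=H$. Hence $\omega^*\notin R$. At every state outside $E$ the players consider $\omega^*$ possible, so no such state lies in $\square R$. Thus $C=E$.

(a)⇒(b). Let $\phi_i(s,Y)$ hold if and only if $s\in X_i$ or $Y\ne H$. Then $T(H)=X=T(X)$, so $T^\infty=X$. Take a standard belief model with $G_C=X$.

Since $X\neq H$, we have $C\ne\Omega$. As $\square\Omega=\Omega$, this forces $R\ne\Omega$. By the choice of the properties, some set $D=P_i(\omega)$ therefore has $G_D=H$.

Suppose $D$ contained a state $\omega'\in C$. For every $k$ we would have $\omega'\in\square^{k+1}R$, and so $D=P_i(\omega')\subseteq\square^kR$. Then $D\subseteq C$ and $H=G_D\subseteq G_C=X$, a contradiction. Hence $D\subseteq\Omega\setminus C$, and $E=C$ satisfies (b). ∎

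**Corollary 3.** Suppose that every player has at least two strategies. Call a restriction *exceptional* if $n=2$ and it has the form $(\{g\},H_2)$ or $(H_1,\{g\})$.

1. For arbitrary properties, if $T^\infty$ satisfies (N) and is not exceptional, then $G_C=T^\infty$ in some standard knowledge model.
2. Every exceptional restriction is the outcome of some properties for which no standard belief model has $G_C=T^\infty$.

*Proof.* For part 1, let $X=T^\infty$ and $F=\prod_iX_i$. We may assume $X\ne H$, and we verify (b).

Suppose at least two players lose a strategy. Take $E=F$, so that $G_E=X$ by (N). Any strategy of any player can be combined with a lost strategy of another player, so $G_{\Omega\setminus E}=H$.

Otherwise, say that only player 1 loses strategies. Then $X_1\neq\emptyset$ by (N), and $F=X_1\times H_{-1}$, where $H_{-1}=\prod_{j\ne1}H_j$. Choose a map $f:X_1\to H_{-1}$, non-constant if $|X_1|\ge2$. Let $E$ be $F$ with the graph of $f$ removed. The complement of $E$ contains this graph and $(H_1\setminus X_1)\times H_{-1}$, so $G_{\Omega\setminus E}=H$.

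Every element of $X_1$ is played in $E$, because $|H_{-1}|\ge2$. So is every strategy of every other player:

- If $|X_1|\ge2$, each $t\in H_{-1}$ differs from some $f(g)$, and then $(g,t)\in E$.
- If $|X_1|=1$, then $n\ge3$, since $X$ is not exceptional. Each strategy of a player $j\ne1$ occurs in at least two elements of $F$, and only one element was removed.

Hence $G_E=X$.

For part 2, let $X=(\{g\},H_2)$; the other case is symmetric. The equality $G_E=X$ forces $E=\{g\}\times H_2$. Then player 1 does not play $g$ outside $E$. So (b) fails, and by Theorem 2 so does (a). ∎

In particular, the unqualified equality in [1, Theorem 1(iii)] fails already in a $2\times2$ game whose outcome has no empty component. Take $H_1=H_2=\{0,1\}$, and let every $\phi_i(s,Y)$ be true except $\phi_1(1,H)$. These are the properties from the proof of Theorem 2 for $X=(\{0\},H_2)$.
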